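\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand\ceil[1]{\left\lceil#1\right\rceil}
\newcommand\floor[1]{\left\lfloor#1\right\rfloor}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\ex}{ex}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A counting proof of the improved hypergraph Mantel's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Improving results of Chao and Yu \cite{CY} and of Liu \cite{L}, I\v{l}kovi\v{c} and Yan \cite{IY} proved that a family of $\ceil{r/e}$ triangle-like $r$-uniform hypergraphs has Tur\'an density $r!/r^r$, and that for large $n$ its only extremal hypergraph is the balanced complete $r$-partite one. Ma and Zhu \cite{MZ} later shortened the optimisation step in the entropy proof of the density result. In this paper, we give a short self-contained proof of both the density result and the exact result by counting neighbourhoods. It uses no entropy, Lagrangians, supersaturation or removal lemma, and needs only Jensen's inequality and the AM--GM inequality.
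\end{abstract}

\section{Introduction}

Let $\cF$ be a family of $r$-uniform hypergraphs, or \textit{$r$-graphs} for short. An $r$-graph is \textit{$\cF$-free} if none of its subgraphs is a copy of a member of $\cF$. The Tur\'an problem for $\cF$ has an exact form and an asymptotic form.
\begin{itemize}
\item Find the \textit{Tur\'an number} $\ex(n,\cF)$, the largest number of edges that an $n$-vertex $\cF$-free $r$-graph can have.
\item Find the \textit{Tur\'an density} $\pi(\cF)=\lim_{n\to\infty}\ex(n,\cF)/\binom nr$.
\end{itemize}
For $r\geq3$, either form has been solved for only a few families; see the survey \cite{Kee11}.

Write $T^r(n)$ for the complete $r$-partite $r$-graph on $n$ vertices whose parts are as equal as possible. Mantel's Theorem says that $T^2(n)$ is the largest triangle-free graph on $n$ vertices. To extend it to $r$-graphs, one looks for analogues of the triangle for which $T^r(n)$ is extremal. For $1\leq i\leq\floor{r/2}$, the \textit{tent} $\Delta_{(r-i,i)}$ is the $r$-graph formed by three edges $f,g,h$ with
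\[f\cap g=A,\qquad f\cap h=f\setminus A,\qquad g\cap h=\{w\},\]
where $|A|=i$ and $w\notin f$. For $1\leq k\leq\floor{r/2}$, put $\cF_{r,k}=\{\Delta_{(r-1,1)},\ldots,\Delta_{(r-k,k)}\}$. The single tent $\Delta_{(r-1,1)}$ has Tur\'an density $r!/r^r$ when $r=3$ \cite{FF83} and $r=4$ \cite{Pik08}, but not when $r=5$ or $r=6$ \cite{FF89}.

Chao and Yu \cite{CY} introduced an entropy method to prove that $\pi(\cF_{r,\floor{r/2}})=r!/r^r$ for every $r\geq2$, and Liu \cite{L} obtained the corresponding exact result. I\v{l}kovi\v{c} and Yan then showed that fewer tents suffice.

\begin{theorem}[{\cite[Theorems 1.3 and 1.4]{IY}}]\label{thm:IY}
If $r\geq4$ and $k=\ceil{r/e}$, then $\pi(\cF_{r,k})=r!/r^r$. Moreover, for all large $n$, the only $n$-vertex $\cF_{r,k}$-free $r$-graph with $\ex(n,\cF_{r,k})$ edges is $T^r(n)$.
\end{theorem}

The simplest earlier proof of the density statement that we know of is due to Ma and Zhu \cite{MZ}. It applies whenever
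\begin{equation}\label{eq:k}
r\geq2,\qquad 1\leq k\leq\floor{r/2}\qquad\text{and}\qquad\sum_{i=k+1}^r\frac1i\leq1.
\end{equation}
Like \cite{IY}, it starts from Chao and Yu's reduction to an optimisation problem. That reduction rests on an entropic description of Tur\'an density, a sampling lemma for partial forests and an entropy bound for mixtures. Ma and Zhu then solve the optimisation problem by packing a multiset of integers into $r!$ classes. The proof of the exact statement in \cite{IY} further requires Liu's analysis of optimal Lagrangian weightings \cite{L}, the stability theorems of \cite{HLZ,LMR} and the Hypergraph Removal Lemma.

We prove both statements without these tools, for all $r$ and $k$ satisfying \eqref{eq:k}.

\begin{theorem}\label{thm:density}
If \eqref{eq:k} holds, then $\ex(n,\cF_{r,k})\leq(n/r)^r+2rn^{r-1}$ for every $n$, and $\pi(\cF_{r,k})=r!/r^r$.
\end{theorem}

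The outline is that of Chao and Yu: we bound the number of edges by the product of a sequence which the forbidden tents force to be partly superadditive. The main difference is that our sequence consists of average sizes of neighbourhoods. Superadditivity then just expresses that two neighbourhoods are disjoint subsets of a third. We finish with a linear inequality of Ma and Zhu, which we prove in a few lines by taking a convex hull.

The same neighbourhoods also form the parts of any nearly extremal $r$-graph, which gives a direct route to the exact result.

\begin{theorem}\label{thm:exact}
If \eqref{eq:k} holds and $n$ is sufficiently large, then $\ex(n,\cF_{r,k})=|E(T^r(n))|$, and $T^r(n)$ is the only extremal $r$-graph.
\end{theorem}

These two theorems contain Theorem \ref{thm:IY}. Indeed, if $r\geq4$ and $k=\ceil{r/e}$, then $r/e\leq(r-1)/2$ gives $k\leq\floor{r/2}$, while $\sum_{i=k+1}^r1/i\leq\ln(r/k)\leq1$.

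Section \ref{sec:count} sets up the counting argument and reduces the problem to one about sequences. Theorem \ref{thm:density} is proved in Section \ref{sec:density}, and Theorem \ref{thm:exact} in Section \ref{sec:exact}. Section \ref{sec:remarks} discusses the limits of the argument. From now on, $r$ and $k$ are fixed and satisfy \eqref{eq:k}.

\section{The counting method}\label{sec:count}

We write $S+v$ for $S\cup\{v\}$ and $S-v$ for $S\setminus\{v\}$.

\subsection{Neighbourhoods and the product bound}

\begin{definition}[Neighbourhood sequence]
Let $G$ be an $n$-vertex $r$-graph with at least one edge.
\begin{itemize}
\item The \textit{neighbourhood} $N(S)$ of a set $S\subset V(G)$ consists of all vertices $w\notin S$ such that $S+w$ is contained in an edge of $G$.
\item An \textit{ordered edge} is a tuple $\mathbf v=(v_1,\ldots,v_r)$ with $\{v_1,\ldots,v_r\}\in E(G)$. For $0\leq i\leq r$, let $d_i(\mathbf v)=|N(\{v_{i+1},\ldots,v_r\})|$.
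\item The \textit{neighbourhood sequence} of $G$ is $(y_0,\ldots,y_r)$, where $y_i=\EE\,d_i(\mathbf v)$ and $\EE$ denotes the average over all $r!|E(G)|$ ordered edges.
\end{itemize}
\end{definition}

We have $y_0=0$ and $y_r\leq n$. By symmetry, deleting any $i$ prescribed coordinates from an ordered edge leaves a set whose neighbourhood has average size $y_i$.

The next lemma holds for every $r$-graph. The identity in its proof is the one behind Knuth's estimate of the size of a search tree \cite{Knu75}, and it takes the place of the chain rule for entropy.

\begin{lemma}[Product bound]\label{lem:product}
If $G$ has neighbourhood sequence $(y_0,\ldots,y_r)$, then $r!|E(G)|\leq y_1\cdots y_r$.
\end{lemma}
\begin{proof}
For $i=r,r-1,\ldots,1$ in turn, choose $v_i$ uniformly at random from $N(\{v_{i+1},\ldots,v_r\})$. The vertices chosen so far always lie in an edge, so the process never gets stuck and ends with an ordered edge. It produces each ordered edge $\mathbf v$ with probability $1/(d_1(\mathbf v)\cdots d_r(\mathbf v))$. These probabilities sum to $1$, so
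\[\frac1{r!|E(G)|}=\EE\,\frac1{d_1(\mathbf v)\cdots d_r(\mathbf v)}\geq\frac1{y_1\cdots y_r}.\]
The last step is Jensen's inequality for the function $1/(t_1\cdots t_r)=\exp(-\sum_i\ln t_i)$, which is convex on $(0,\infty)^r$.
\end{proof}

\subsection{Full subgraphs}

To find copies of tents, we need to be able to move an edge off unwanted vertices. For this we use a standard cleaning step, as in Kostochka, Mubayi and Verstra\"ete \cite{KMV}. Call an $r$-graph \textit{full} if every $(r-1)$-set of vertices lies either in no edge or in at least $2r$ edges.

\begin{lemma}\label{lem:full}
\mbox{}
\begin{enumerate}
\item[(i)] Every $n$-vertex $r$-graph can be made full by deleting at most $2rn^{r-1}$ edges.
\item[(ii)] Let $G$ be full, and let $S\subset W\subset V(G)$ with $|W|<2r$. If $S$ lies in an edge, then some edge $g$ satisfies $g\cap W=S$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) While some $(r-1)$-set lies in at least one but fewer than $2r$ edges, delete those edges. No $(r-1)$-set is used twice.

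(ii) Choose an edge $g\supset S$ with $|g\cap W|$ minimum. Suppose that $u\in(g\cap W)\setminus S$. Since $g-u$ lies in more than $|W|$ edges, we can replace $u$ by a vertex outside $W$, contrary to minimality.
\end{proof}

\subsection{Reduction to an optimisation problem}

The following lemma and its corollary are the counting counterpart of \cite[Lemma 7.2]{CY}.

\begin{lemma}\label{lem:disjoint}
Let $G$ be full and $\cF_{r,k}$-free. If $A$ and $B$ are disjoint subsets of an edge $f$ and $1\leq|A|\leq k$, then $N(f\setminus A)$ and $N(f\setminus B)$ are disjoint subsets of $N(f\setminus(A\cup B))$.
\end{lemma}
\begin{proof}
Both inclusions follow from the definition. Suppose that $w\in N(f\setminus A)\cap N(f\setminus B)$. Then $w\notin(f\setminus A)\cup(f\setminus B)=f$. The set $(f\setminus A)+w$ lies in an edge, and so does $A+w$, because $A\subset f\setminus B$. Applying Lemma \ref{lem:full}(ii) twice, we find an edge $g$ with $g\cap(f+w)=A+w$, and then an edge $h$ with $h\cap(f\cup g)=(f\setminus A)+w$. Now $f,g,h$ form a copy of $\Delta_{(r-|A|,|A|)}$, a contradiction.
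\end{proof}

\begin{corollary}\label{cor:super}
The neighbourhood sequence of a full $\cF_{r,k}$-free $r$-graph satisfies
\begin{equation}\label{eq:super}
y_i+y_j\leq y_{i+j}\qquad\text{whenever }1\leq i\leq k\text{ and }0\leq j\leq r-i.
\end{equation}
\end{corollary}
\begin{proof}
Apply Lemma \ref{lem:disjoint} with $A=\{v_1,\ldots,v_i\}$ and $B=\{v_{i+1},\ldots,v_{i+j}\}$, and average over all ordered edges $(v_1,\ldots,v_r)$.
\end{proof}

\section{Proof of Theorem \ref{thm:density}}\label{sec:density}

It remains to bound $y_1\cdots y_r$ subject to \eqref{eq:super}. As in Ma and Zhu \cite[proof of Lemma 3.1]{MZ}, we do so by combining the AM--GM inequality with the following linear inequality.

\begin{lemma}\label{lem:linear}
If real numbers $y_0=0,y_1,\ldots,y_r$ satisfy \eqref{eq:super}, then $\sum_{i=1}^ry_i/i\leq y_r$.
\end{lemma}

Before proving the lemma, we deduce the density theorem from it.

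\begin{proof}[Proof of Theorem \ref{thm:density}]
Let $H$ be an $n$-vertex $\cF_{r,k}$-free $r$-graph, and let $G$ be the full subgraph given by Lemma \ref{lem:full}(i). If $G$ has an edge, then Lemma \ref{lem:product}, Corollary \ref{cor:super} and Lemma \ref{lem:linear} give
\begin{equation}\label{eq:main}
|E(G)|\leq\prod_{i=1}^r\frac{y_i}i\qquad\text{and}\qquad\sum_{i=1}^r\frac{y_i}i\leq n.
\end{equation}
By the AM--GM inequality, $|E(G)|\leq(n/r)^r$. Hence $|E(H)|\leq(n/r)^r+2rn^{r-1}$.

For the lower bound, any two of the $r+1$ vertices of $f+w$ in a tent lie in a common edge, so no tent is $r$-partite. Thus $T^r(n)$ is $\cF_{r,k}$-free, and it has $(1-o(1))(n/r)^r$ edges.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:linear}]
Let $\varphi:[0,r]\to\mathbb R$ be the concave function whose graph is the upper boundary of the convex hull of the points $(j,y_j)$, $0\leq j\leq r$. Then $\varphi(0)=0$, $\varphi(r)=y_r$ and $\varphi(j)\geq y_j$ for all $j$.

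By \eqref{eq:k}, the number $r-k=\sum_{i=k+1}^r\frac1i\cdot i$ is a convex combination of $0,k+1,\ldots,r$, with the spare weight placed on $0$. So concavity gives
\[\varphi(r-k)\geq\sum_{i=k+1}^r\frac{y_i}i.\]

Now let $1\leq i\leq k$. The side of the upper boundary that passes over $[r-i,r-i+1]$ has left endpoint $(j,y_j)$ for some $j\leq r-i$. The point $(j+i,y_{j+i})$ lies on or below the line through this side. Comparing slopes and using \eqref{eq:super}, we get
\[\varphi(r-i+1)-\varphi(r-i)\geq\frac{y_{j+i}-y_j}i\geq\frac{y_i}i.\]
Adding these $k$ inequalities to the previous one gives $y_r=\varphi(r)\geq\sum_{i=1}^ry_i/i$.
\end{proof}

\section{Proof of Theorem \ref{thm:exact}}\label{sec:exact}

In this section, asymptotic notation refers to a sequence of $r$-graphs whose number $n$ of vertices tends to infinity. We use the AM--GM inequality in the following form.
\begin{itemize}
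\item[($*$)] If $a_1,\ldots,a_r\geq0$ have sum at most $n$ and product at least $(1-o(1))(n/r)^r$, then $a_i=(1+o(1))n/r$ for every $i$.
\end{itemize}
This holds because every limit point of $(a_1/n,\ldots,a_r/n)$ has sum at most $1$ and product at least $r^{-r}$, and so equals $(1/r,\ldots,1/r)$.

Two edges $S+u$ and $S+v$, together with an edge that contains $u$ and $v$ and avoids $S$, form a copy of $\Delta_{(r-1,1)}$ whenever $u\neq v$. We use this first to find an $r$-partition of almost all the vertices.

\begin{lemma}\label{lem:almost}
Let $H$ be an $n$-vertex $\cF_{r,k}$-free $r$-graph with at least $(1-o(1))(n/r)^r$ edges. Then there are disjoint vertex sets $U_1,\ldots,U_r$, each of size $(1+o(1))n/r$, such that every edge of $H$ inside $U=U_1\cup\cdots\cup U_r$ has exactly one vertex in each $U_i$.
\end{lemma}
\begin{proof}
Let $G$ be the full subgraph of $H$ given by Lemma \ref{lem:full}(i), and take all neighbourhoods in $G$. By \eqref{eq:main} and ($*$), we have $y_1=(1+o(1))n/r$. By averaging, some edge $f=\{v_1,\ldots,v_r\}$ of $G$ satisfies
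\[\sum_{i=1}^r|N(f-v_i)|\geq ry_1=(1-o(1))n.\]
Put $U_i=N(f-v_i)-v_i$. These sets avoid $f$, and they are pairwise disjoint by Lemma \ref{lem:disjoint}. Thus $|U|=(1-o(1))n$.

If an edge $g\subset U$ of $H$ had two vertices $u,v$ in the same $U_i$, then $f-v_i+u$, $f-v_i+v$ and $g$ would form a copy of $\Delta_{(r-1,1)}$. So every edge inside $U$ has exactly one vertex in each $U_i$. It follows that $|E(H)|\leq|U_1|\cdots|U_r|+o(n^r)$, and ($*$) gives the sizes of the $U_i$.
\end{proof}

Under a minimum degree condition, the partition extends to all the vertices. This step plays the role of vertex-extendability in \cite[Proposition 4.1]{L}, but treats all the remaining vertices at once.

\begin{proposition}\label{prop:degree}
There is $\eps>0$ such that, for all large $n$, every $n$-vertex $\cF_{r,k}$-free $r$-graph with minimum degree at least $(1-\eps)(n/r)^{r-1}$ is $r$-partite.
\end{proposition}
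\begin{proof}
Write $D=(n/r)^{r-1}$. If the statement fails, there is a sequence of $\cF_{r,k}$-free $r$-graphs $H$ that have minimum degree at least $(1-o(1))D$ and are not $r$-partite. They have at least $(1-o(1))(n/r)^r$ edges, so we may take $U_1,\ldots,U_r$ and $U$ as in Lemma \ref{lem:almost}.

Let $K_i$ be the family of $(r-1)$-sets with one vertex in each $U_j$, $j\neq i$. For any vertex $v$, let $L(v)$ be the family of $(r-1)$-sets $S\subset U$ with $S+v\in E(H)$. Put $\eta=1/(4r)$. Only $o(D)$ sets of size $r-1$ are not contained in $U$, so for large $n$ we have, for all $v$ and $i$,
\[|L(v)|\geq(1-\eta)D,\qquad|K_i|\leq(1+\eta)D,\qquad rn^{r-2}\leq\eta D.\]
Let $W_i=\{v\in V(H)\mid L(v)\subset K_i\}$. These sets are disjoint, and $U_i\subset W_i$ by Lemma \ref{lem:almost}.

\medskip
\noindent\textbf{Claim.} If $|L(v)\cap K_i|>3\eta D$, then no edge contains both $v$ and a vertex $u\in W_i-v$.
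\medskip

Indeed, $L(u)$ misses at most $2\eta D$ members of $K_i$, so $|L(u)\cap L(v)|>\eta D\geq rn^{r-2}$. Suppose that an edge $g$ contains $u$ and $v$. At most $rn^{r-2}$ sets of size $r-1$ meet $g$, so some $S\in L(u)\cap L(v)$ avoids $g$. Then $S+u$, $S+v$ and $g$ form a copy of $\Delta_{(r-1,1)}$. This proves the claim.

The claim applies to every $v\in W_i$, so no edge has two vertices in $W_i$. Now let $v$ be any vertex. Since no edge has two vertices in the same $U_j$, we have $L(v)\subset K_1\cup\cdots\cup K_r$. Hence for some $i$,
\[|L(v)\cap K_i|\geq(1-\eta)D/r=4(1-\eta)\eta D>3\eta D.\]
By the claim, no member of $L(v)$ meets $U_i$. So $L(v)\subset K_i$, that is, $v\in W_i$. Therefore $H$ is $r$-partite with parts $W_1,\ldots,W_r$, a contradiction.
\end{proof}

The usual deletion of vertices of small degree completes the argument.

\begin{proof}[Proof of Theorem \ref{thm:exact}]
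Put $t_m=|E(T^r(m))|$. Removing a vertex from a largest part of $T^r(m)$ leaves $T^r(m-1)$, so $t_m-t_{m-1}\geq\floor{m/r}^{r-1}$.

Let $H$ be an $n$-vertex $\cF_{r,k}$-free $r$-graph with at least $t_n$ edges. Whenever the current $r$-graph has $m$ vertices and one of them has degree less than $t_m-t_{m-1}$, delete that vertex. We end with an $r$-graph $H'$, on $m$ vertices say, which has minimum degree at least $\floor{m/r}^{r-1}$ and satisfies
\[m^r\geq|E(H')|\geq t_m+(n-m).\]
In particular, $m\to\infty$ as $n\to\infty$. So for large $n$, Proposition \ref{prop:degree} shows that $H'$ is $r$-partite. Among $r$-partite $r$-graphs on $m\geq r$ vertices, $T^r(m)$ is the unique one with the most edges. Hence $m=n$, and $H$ is a copy of $T^r(n)$.
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

For $r=2$, our argument reduces to the textbook proof of Mantel's Theorem. Lemma \ref{lem:product} becomes the Cauchy--Schwarz inequality for the degrees, and Lemma \ref{lem:disjoint} says that adjacent vertices have no common neighbour.

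The condition $\sum_{i=k+1}^r1/i\leq1$ was used only once, to form a convex combination in the proof of Lemma \ref{lem:linear}. That lemma fails without it, as the sequence with $y_i=0$ for $i\leq k$ and $y_i=1$ for $i>k$ shows. So the counting method stops at the same threshold as the entropy method \cite{IY,MZ}. In particular, it does not settle the following question of I\v{l}kovi\v{c} and Yan.

\begin{question}[{\cite[Question 5.1]{IY}}]
Does $\cF_{r,k}$ have Tur\'an density greater than $r!/r^r$ whenever $k<\floor{r/e}$?
\end{question}

\end{document}
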